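\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\title{Changing the root of a star factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conjugate permutations have equally many transitive star factorisations of
each genus. Campion Loth and Rattan proved this bijectively, by passing
through monotone double Hurwitz factorisations. We give a direct bijection:
cut the factorisation at one factor, exchange the two pieces and relabel
them. This moves the root of the star to any other symbol without changing
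the product. A short induction then gives a bijective proof of their theorem
that star factorisations and monotone double Hurwitz factorisations are
equinumerous in all genera.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A star factorisation writes a permutation as a product of transpositions
that all move one symbol, the root. A family of factorisations is called
\emph{central} when the number of factorisations of a permutation depends
only on its conjugacy class. Transitive star factorisations are central,
although the root appears to break the symmetry. We explain this by a formula
that changes the root, and we deduce from the same formula the main results
of Campion Loth and Rattan \cite{CLR}.

Notation is fixed in Section \ref{sec:basics}, and the factorisations are
defined in Sections \ref{sec:monotone} and \ref{sec:star}. Section
\ref{sec:main} states the two main theorems and compares our proofs with the
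earlier ones. The theorems are proved in Sections \ref{sec:root} and
\ref{sec:bijection}, without appeal to any outside result. Section
\ref{sec:further} gives two further applications, and Section \ref{sec:open}
records a problem that we do not settle.

\subsection{Basics and notation}\label{sec:basics}

Let $\Sym{n}$ be the symmetric group on $[n]=\{1,\dots,n\}$, and regard
$\Sym{n-1}$ as the subgroup fixing $n$. Products are read from left to right,
so $(\pi\sigma)(a)=\sigma(\pi(a))$. The number of cycles of $\omega$, fixed
points included, is $c(\omega)$.

A \emph{word} is a finite, possibly empty, sequence of transpositions, called
its \emph{letters}. Juxtaposition of words means concatenation. A word $w$
has a length $|w|$, a product $\overline{w}\in\Sym{n}$, and a \emph{support},
which is the set of symbols occurring in its letters. For $\pi\in\Sym{n}$,
the \emph{relabelled} word $w^\pi$ is obtained by replacing each letter
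$(a\,b)$ with $(\pi(a)\;\pi(b))$. Thus
\begin{equation}\label{eq:relabel}
  \overline{w^\pi}=\pi^{-1}\,\overline{w}\,\pi .
\end{equation}

For the corollaries we also need the Jucys--Murphy elements
$J_b=\sum_{a<b}(a\,b)$ of $\mathbb{C}\Sym{n}$ \cite{Jucys,Murphy}. They
commute, and $F(\Xi_n)$ denotes the symmetric function $F$ evaluated at
$J_1,\dots,J_n$. As usual, $h_k$ and $p_k$ are the complete and power sum
symmetric functions.

\subsection{Monotone factorisations}\label{sec:monotone}

A word $(a_1\,b_1)\cdots(a_k\,b_k)$, written with $a_i<b_i$, is
\emph{monotone} if $b_1\le\dots\le b_k$. The products of the monotone words
of length $k$ sum to $h_k(\Xi_n)$; see Goulden, Guay-Paquet and Novak
\cite{GGN}. For $\omega\in\Sym{n}$ and $g\ge0$, let $M_g(\omega)$ be the set
of monotone words with product $\omega$ and length $n-c(\omega)+2g$. Let
$MD_g(\omega)$ be the set of pairs $(\sigma,w)$, with $\sigma$ an $n$-cycle
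and $w$ a monotone word, such that
\[
  \sigma\,\overline{w}=\omega
  \qquad\text{and}\qquad
  |w|=c(\omega)-1+2g .
\]
These pairs are the genus $g$ \emph{monotone double Hurwitz factorisations}
of $\omega$.

\subsection{Star factorisations}\label{sec:star}

An \emph{$r$-star}, or star with \emph{root} $r$, is a word all of whose
letters contain the symbol $r$. If $f$ is an $r$-star, then $f^\pi$ is a
$\pi(r)$-star. A word is \emph{transitive} if its letters generate a
transitive subgroup of $\Sym{n}$. For an $r$-star this means that $(a\,r)$
occurs for every $a\ne r$. The genus $g$ \emph{transitive star
factorisations} of $\omega$ are the transitive $n$-stars $f$ such that
\[
  \overline{f}=\omega
  \qquad\text{and}\qquad
  |f|=n+c(\omega)-2+2g .
\]
They form the set $A_g(\omega)$. The \emph{transitivity operator} $T_n$ takes
a polynomial in $J_1,\dots,J_n$, expands it into words, and sums the products
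of the transitive ones. For example, the coefficients of $T_n(J_n^m)$ count
transitive star factorisations of length $m$.

Star factorisations were first counted, in a special case, by Pak \cite{Pak}.
Irving and Rattan \cite{IR} found $|A_0(\omega)|$ for every $\omega$ and
noticed that it is a class function. Goulden and Jackson \cite{GJ} extended
both the formula and the observation to all genera, and asked for a
combinatorial reason for the symmetry. F\'eray \cite{Feray} gave an algebraic
reason, using partial permutations, and Tenner \cite{Tenner1,Tenner2} gave
two bijections that change the root in genus $0$. The first bijective proof
for all genera is that of Campion Loth and Rattan \cite{CLR}. More recently,
Li and Liu \cite{LL} used Hurwitz moves and stars to count minimal transitive
factorisations of the identity on quasi-threshold graphs.

\subsection{Main results}\label{sec:main}

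We give new proofs of the following two theorems of \cite{CLR}. In both,
$n\ge1$ and $g\ge0$ are arbitrary.

\begin{theorem}\label{thm:central}
If $\omega,\gamma\in\Sym{n}$ are conjugate, there is an explicit bijection
$A_g(\omega)\to A_g(\gamma)$.
\end{theorem}

\begin{theorem}\label{thm:hurwitz}
For every $\omega\in\Sym{n}$, there is an explicit bijection
$A_g(\omega)\to MD_g(\omega)$.
\end{theorem}

The bijective proof in \cite{CLR} begins with words that are monotone for an
arbitrary total order on $[n]$. A two-stage algorithm of Hurwitz moves
exchanges two neighbours in the order, and it is iterated to pass between any
two orders. This is used to build maps $A_g(\omega)\to MD_g(\omega)$ and
$MD_g(\omega)\to MD_g(\gamma)$. Theorem \ref{thm:central} then comes from
composing three bijections, and a change of root is derived last. That paper
also has a non-bijective proof that $|A_g(\omega)|=|MD_g(\omega)|$, which
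relies on a recurrence from \cite{GJ} and on the centrality of $MD_g$.

We change the root first, by the single formula \eqref{eq:rho} below. Theorem
\ref{thm:central} takes one application of it and involves no monotone words.
Theorem \ref{thm:hurwitz} takes one application at each step of an induction
on $n$. No auxiliary orders or case analyses are needed.

Two ingredients have close counterparts in \cite{CLR}. Formula \eqref{eq:rho}
amounts to two Hurwitz moves performed on whole blocks of letters, and the
two stages in \cite[Section 3]{CLR} are moves of the same kind. The idea of
bringing first occurrences to the front of a star, where they multiply to an
$n$-cycle, is taken from \cite[Section 4]{CLR}. Our contribution is to apply
the block moves directly to a star, where they change the root in one step.

\section{A direct proof of centrality of star factorisations}\label{sec:root}

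\begin{lemma}\label{lem:root}
Let $r,s\in[n]$ be distinct, and let $t=(r\,s)$. There is a bijection
$\rho_{r,s}$ from the $r$-stars containing $t$ to the $s$-stars containing
$t$ that preserves length, product and support.
\end{lemma}

\begin{proof}
Cut at its \emph{last} $t$, an $r$-star containing $t$ is uniquely
$v\,t\,u$, where $u,v$ are $r$-stars and $u$ avoids the symbol $s$. Cut at
its \emph{first} $t$, an $s$-star containing $t$ is uniquely $u'\,t\,v'$,
where $u',v'$ are $s$-stars and $u'$ avoids the symbol $r$. Define
\begin{equation}\label{eq:rho}
  \rho_{r,s}(v\,t\,u)=u^{t}\;t\;v^{\pi},
  \qquad\text{where }\pi=t\,\overline{u}.
\end{equation}
The map $u\mapsto u^t$ is a bijection from the possible $u$ to the possible
$u'$. Since $\overline{u}$ fixes $s$, we have $\pi(r)=s$. So for each fixed
$u$, the map $v\mapsto v^\pi$ is a bijection from $r$-stars to $s$-stars.
Hence $\rho_{r,s}$ is a bijection, and it clearly preserves length. By
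\eqref{eq:relabel}, the product of the new word is
\[
  (t\,\overline{u}\,t)\;t\;(\pi^{-1}\,\overline{v}\,\pi)
  =\overline{v}\,\pi=\overline{v}\,t\,\overline{u}.
\]
Finally, the words $t\,u$ and $u^t\,t$ have the same support. Any symbol
outside it is fixed by $\pi$, so it occurs in $v^\pi$ if and only if it
occurs in $v$.
\end{proof}

Let $\rho_{r,r}$ be the identity map. A transitive $r$-star contains $(r\,s)$
for every $s\ne r$, and the support of a star determines whether it is
transitive. So for all $r,s\in[n]$, the map $\rho_{r,s}$ is a bijection from
transitive $r$-stars to transitive $s$-stars that preserves length and
product.

\begin{proof}[Proof of Theorem \ref{thm:central}]
Write $\gamma=\delta^{-1}\omega\delta$. Relabelling by $\delta$ is a
bijection from the transitive $n$-stars with product $\omega$ to the
transitive $\delta(n)$-stars with product $\gamma$. Since
$c(\omega)=c(\gamma)$, the map
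\[
  f\longmapsto \rho_{\delta(n),n}(f^\delta)
\]
is a bijection $A_g(\omega)\to A_g(\gamma)$.
\end{proof}

For example, take $n=4$ and the following genus $1$ factorisation of
$(1\,2\,3)(4)$:
\begin{equation}\label{eq:example}
  f=(3\,4)(2\,4)(3\,4)(1\,4)\cdot(2\,4)\cdot(1\,4).
\end{equation}
To move the root from $4$ to $2$, cut at the last $(2\,4)$, as shown. Then
$\pi=(2\,4)(1\,4)=(1\,4\,2)$, and
\[
  \rho_{4,2}(f)=(1\,2)\cdot(2\,4)\cdot(2\,3)(1\,2)(2\,3)(2\,4),
\]
which again has product $(1\,2\,3)(4)$.

\section{A bijection from star factorisations to monotone double Hurwitz
factorisations}\label{sec:bijection}

We show that both kinds of factorisation decompose in the same way when the
symbol $n$ is removed. Let $\cS_n$ be the set of all $n$-stars in $\Sym{n}$,
and let $\cA_n$ be the set of transitive ones. Let $\cD_n$ be the set of
pairs $(\sigma,w)$, where $\sigma$ is an $n$-cycle and $w$ is a monotone word
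in $\Sym{n}$. The \emph{product} of such a pair is $\sigma\,\overline{w}$,
and its \emph{length} is $n-1+|w|$. Then $A_g(\omega)$ and $MD_g(\omega)$
consist of the members of $\cA_n$ and $\cD_n$, respectively, with product
$\omega$ and length $n+c(\omega)-2+2g$.

\begin{proof}[Proof of Theorem \ref{thm:hurwitz}]
It suffices to construct a bijection $\Gamma_n:\cA_n\to\cD_n$ that preserves
product and length. For $n=1$, each set has one member, of length $0$. Let
$n\ge2$.

Given $f\in\cA_n$, let $t=(s\,n)$ be the letter whose first occurrence comes
latest, and cut at that occurrence: $f=u\,t\,v$. Here $v$ is an arbitrary
$n$-star, and $u$ is an arbitrary $n$-star that contains every $(a\,n)$
except $t$ and does not contain $t$. Equivalently, $u^t$ is an arbitrary
transitive $s$-star in $\Sym{n-1}$. Put $x=\rho_{s,n-1}(u^t)$. By Lemma
\ref{lem:root}, the map $f\mapsto(s,x,v)$ is a bijection
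\begin{equation}\label{eq:A}
  \cA_n\longrightarrow[n-1]\times\cA_{n-1}\times\cS_n .
\end{equation}
Since $\overline{x}=t\,\overline{u}\,t$, we have
$\overline{f}=(s\,n)\,\overline{x}\,\overline{v}$. Also $|f|=1+|x|+|v|$.

On the other side, an $n$-cycle is uniquely $(s\,n)\,\sigma$ with $s\in[n-1]$
and $\sigma$ an $(n-1)$-cycle in $\Sym{n-1}$, because this product inserts
$n$ after $s$ in $\sigma$. A monotone word in $\Sym{n}$ is uniquely $w\,v$
with $w$ monotone in $\Sym{n-1}$ and $v\in\cS_n$. So
$(s,(\sigma,w),v)\mapsto((s\,n)\,\sigma,\;w\,v)$ is a bijection
\begin{equation}\label{eq:D}
  [n-1]\times\cD_{n-1}\times\cS_n\longrightarrow\cD_n .
\end{equation}

Join \eqref{eq:A} to \eqref{eq:D} by applying $\Gamma_{n-1}$ in the middle
coordinate. That is, set
\[
  \Gamma_n(f)=\bigl((s\,n)\,\sigma,\;w\,v\bigr),
  \qquad\text{where }(\sigma,w)=\Gamma_{n-1}(x).
\]
This is a bijection. By induction, $\Gamma_n(f)$ has product
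$(s\,n)\,\overline{x}\,\overline{v}=\overline{f}$ and length
$1+|x|+|v|=|f|$.
\end{proof}

For the word $f$ in \eqref{eq:example}, we have $s=1$,
$u=(3\,4)(2\,4)(3\,4)$ and $v=(2\,4)(1\,4)$. Then $u^t=(1\,3)(1\,2)(1\,3)$
and $x=(1\,3)(1\,3)(2\,3)$. The recursion gives
$\Gamma_3(x)=((1\,2\,3),\,(1\,2))$, and so
\[
  \Gamma_4(f)=\bigl((1\,4\,2\,3),\;(1\,2)(2\,4)(1\,4)\bigr).
\]

\begin{corollary}[\cite{CLR}]\label{cor:md}
If $\omega$ and $\gamma$ are conjugate, there is an explicit bijection
$MD_g(\omega)\to MD_g(\gamma)$. Moreover, for all $k\ge0$,
\[
  T_n(J_n^{\,n-1+k})=J_2\cdots J_n\,h_k(\Xi_n).
\]
\end{corollary}

\begin{proof}
For the first claim, transport the bijection of Theorem \ref{thm:central} by
$\Gamma_n$. For the second, sum the products of the members of $\cA_n$ and of
$\cD_n$ of length $n-1+k$. The decomposition of $n$-cycles used in
\eqref{eq:D} shows that their sum is $J_n\cdots J_2=J_2\cdots J_n$.
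\end{proof}

\section{Monotone factorisations and the transitivity
operator}\label{sec:further}

The two remaining centrality results of \cite{CLR} also follow from Lemma
\ref{lem:root}. Neither is needed for the theorems above.

\begin{corollary}[\cite{CLR}]\label{cor:monotone}
If $\omega$ and $\gamma$ are conjugate, there is an explicit bijection
$M_g(\omega)\to M_g(\gamma)$.
\end{corollary}

\begin{proof}
Adjacent transpositions generate $\Sym{n}$, so we may assume that
$\gamma=t\omega t$ with $t=(j\;\,j+1)$. Write a monotone word as
$x\,u\,v\,y$, where the larger symbol of a letter is less than $j$ in $x$,
equal to $j$ in $u$, equal to $j+1$ in $v$, and greater than $j+1$ in $y$.

Let $E(u,v)=u\,t\,v^t$, a word with product $\overline{u}\,\overline{v}\,t$.
Cutting at the first $t$ shows that $E$ is a bijection from the possible
pairs $(u,v)$ to the $j$-stars in $\Sym{j+1}$ that contain $t$. By Lemma
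\ref{lem:root}, the map $f\mapsto\rho_{j,j+1}(f)^t$ permutes these stars,
preserving length and conjugating the product by $t$. Transported by $E$, it
becomes a permutation $(u,v)\mapsto(u_1,v_1)$ of the pairs that preserves
total length and satisfies
$\overline{u_1}\,\overline{v_1}=t\,\overline{u}\,\overline{v}\,t$.
Now $x^t=x$, and $y^t$ has the same larger symbols as $y$. Hence
$x\,u\,v\,y\mapsto x\,u_1\,v_1\,y^t$ is a bijection
$M_g(\omega)\to M_g(t\omega t)$.
\end{proof}

Before applying $T_n$ to a symmetric function, we check that its value on a
monomial does not depend on the order of the factors. For $i<j$, the map
$\tau\,\tau'\mapsto(\tau')^{\tau}\,\tau$ is a bijection from the words of
$J_iJ_j$ to those of $J_jJ_i$. It preserves both the product and the group
generated, as required. The next proof keeps track of supports, an idea taken
from F\'eray \cite{Feray}.

\begin{corollary}[\cite{CLR}]\label{cor:trans}
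For every symmetric function $F$, the element $T_n(F(\Xi_n))$ is central in
$\mathbb{C}\Sym{n}$.
\end{corollary}

\begin{proof}
By linearity, assume that $F=p_{k_1}\cdots p_{k_\ell}$, with each $k_i\ge1$.
The words of $p_k(\Xi_n)=\sum_rJ_r^k$ are the stars of length $k$ rooted at
the largest symbol of their support. Fix $\delta\in\Sym{n}$, and send such a
star $f$, with support $S$, to
\[
  \rho_{\delta(\max S),\,\max\delta(S)}(f^\delta).
\]
By Lemma \ref{lem:root}, this permutes the words of $p_k(\Xi_n)$, conjugating
products by $\delta$ and replacing each support $S$ with $\delta(S)$.

Apply this map to each of the $\ell$ stars that make up a word of $F(\Xi_n)$.
The letters of a star generate the symmetric group on its support, so the
group generated by the whole word is conjugated by $\delta$. The transitive
words are therefore permuted, and their products are conjugated by $\delta$.
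Thus $T_n(F(\Xi_n))$ commutes with $\delta$.
\end{proof}

\section{Open problems}\label{sec:open}

Goulden and Jackson \cite[Corollary 1.4]{GJ} express $|A_g(\omega)|$ as a
rescaled one-part double Hurwitz number for $\Sym{2n-1}$. Both they and
Campion Loth and Rattan ask for a combinatorial proof of that relation. Our
bijections never enlarge the set of symbols, and they do not provide one.

\begin{question}
Can the change of root be used to prove the relation of Goulden and Jackson
bijectively?
\end{question}

\end{document}
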